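\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{GRAIN BOUNDARIES OF ARBITRARY STRENGTH BETWEEN TRAVELING WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grain boundaries (GB's) in the dispersive Newell-Whitehead-Segel equation are
studied without the phase-diffusion approximation, which reduces them to weak
Burgers shocks. Under the transverse Benjamin-Feir condition alone, the
leading-order equation is proved to have an exact GB solution for {\it every}
pair of colliding plane waves, however large the jump of the wave number. Above
an explicit value of the jump there is also a second GB, whose amplitude
vanishes on a line. The symmetric nodeless GB persists in the full equation at
small overcriticality. The same proof yields a standing sink for every nonzero
wave number in the existence band of the Benjamin-Feir-stable cubic
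Ginzburg-Landau equation with unequal dispersion coefficients.
\end{abstract}

\noindent PACS numbers: 47.54.-r; 05.45.-a; 02.30.Hq

\section{Introduction}

Nearly one-dimensional patterns of traveling waves are modeled by the
dispersive Newell-Whitehead-Segel (NWS) equation proposed by Malomed \cite{M}.
A principal result of that work was a description of the grain boundaries
(GB's) between differently oriented waves. The problem was reduced to a complex
Ginzburg-Landau (GL) equation without diffusion and then, for a slowly varying
wave number, to the Burgers equation, whose shock waves represent the GB's. The
second step is formal and requires the jump of the wave number to be small.

Shocks of this kind, also called sinks, have a large literature. The existence
of weak shocks in oscillatory media goes back to Howard and Kopell \cite{HK}.
Their existence and stability, and the validity of the Burgers equation, were
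established for general wave trains in \cite{DSSS}. Further connections between
plane waves were constructed by perturbation methods in limiting cases of the
GL equation \cite{Kap,Doel}. For nearly real coefficients, an explicit shock
of a reduced equation was obtained recently in \cite{LKK}, where the profile
was also found to lose monotonicity away from that limit. Shock-hole-shock
structures associated with the Nozaki-Bekki hole \cite{NB} were found in
\cite{Baz}. For general parameters, counting of dimensions shows that sinks are
robust if they exist \cite{SH,SS}, and they have been computed in several models
\cite{SM,KBM}. For {\it stationary} rolls near onset, GB's are known to exist at
all angles \cite{SW}. For traveling waves, to my knowledge, existence has not
been proved for arbitrary wave numbers and dispersion coefficients.

The purpose of this work is to give such a proof. It will be shown that each
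Burgers shock of \cite{M}, of any strength, has an exact counterpart in the
underlying GL equation, moving at the same velocity, and that strong GB's come
in at least two kinds. The proof uses neither a small parameter nor a computer.
It concerns existence only: uniqueness and stability are not established.

The difficulty is that the stationary equation has a Lyapunov function only as
long as the flux of the waves keeps its sign. The equation is introduced in
Sec.~2, and reversals of the flux are estimated in Sec.~3. In Sec.~4 these
estimates are combined with a winding number and an integral invariant.

\section{The Stationary Equation}

The dispersive NWS equation is \cite{M}
\begin{equation}
U_t=U-\left(i\partial_x+\sqrt{\epsilon}\,\partial_y^2\right)^2U
-(1+i\alpha)|U|^2U+i\beta U_{xx}+i\gamma U_{yy},\label{NWS}
\end{equation}
where $\epsilon$ is the overcriticality. For
$U=e^{ikx-i\beta k^2t}V(y,t)$ and $\mu=1-k^2>0$, it becomes
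\begin{equation}
V_t=\mu V-(1+i\alpha)|V|^2V+(i\gamma+2k\sqrt{\epsilon})V_{yy}
-\epsilon V_{yyyy}.\label{V}
\end{equation}
The Burgers equation was derived in \cite{M} from Eq.~(\ref{V}) with
$\epsilon=0$, under the transverse Benjamin-Feir (BF) condition
$\alpha\gamma>0$. By complex conjugation, one may assume $\alpha,\gamma>0$.

Let $q_1$ and $q_2$ be the wave numbers at $y=+\infty$ and $y=-\infty$. The
waves collide if $q_2>q_1$. At $\epsilon=0$, put
\begin{equation}
V=\sqrt{\mu}\;W\!\left(\sqrt{\mu/\gamma}\,(y-ct)\right)
e^{i(q_1+q_2)y/2-i\omega t},\label{ans}
\end{equation}
with $c=\gamma(q_1+q_2)$ and $\omega=\alpha\mu+\gamma(q_1^2+q_2^2)/2$. Calling
the argument of $W$ again $y$, one obtains, with no approximation,
\begin{equation}
W''+Q^2W=(\nu-i)\left(|W|^2-1\right)W,\label{W}
\end{equation}
\begin{equation}
\nu=\alpha,\qquad Q=\tfrac12(q_2-q_1)\sqrt{\gamma/\mu}.\label{par}
\end{equation}
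A GB is a {\it sink} of Eq.~(\ref{W}), i.e., a solution for which
$We^{\pm iQy}$ tends exponentially to a constant of modulus one as
$y\to\pm\infty$. Below, $\nu$ and $Q$ are arbitrary positive numbers.

It is convenient to use the real variables
\begin{gather*}
a=|W|,\quad n=a^2,\quad u=n-1,\quad w=-u,\quad s=|a'|,\\
J=-{\rm Im}(W^*W'),\quad v=J/n,\quad
F=|W'|^2+Q^2(u-1)-\nu u^2/2,
\end{gather*}
where $J$ is the flux toward negative $y$, and
\begin{equation}
\ell=F+Q^2-J^2=s^2+u\left(Q^2-J^2/n-\nu u/2\right).\label{ell}
\end{equation}
With $\Omega=4Q^2-2\nu$, Eq.~(\ref{W}) gives
\begin{gather}
J'=nu,\qquad F'=2Ju,\qquad \ell'=-2Ju^2,\label{first}\\
u''=2F-\Omega u+3\nu u^2,\qquad a''=a\left(v^2-Q^2+\nu u\right),\label{second}\\
\tfrac14u'^2=\ell+uF-\tfrac14\Omega u^2+\tfrac12\nu u^3.\label{con}
\end{gather}
Thus $\ell$ decreases wherever $J>0$. By Eq.~(\ref{second}), $u'''=4Ju$
wherever $u'=0$. Since Eq.~(\ref{W}) is reversible, $W$ is even about any zero
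of $W'$ and odd about any zero of $W$. In both cases $u$ is even and $J$ is odd
about that point. All solutions are analytic.

Two facts about continuation to the left will be needed.

\medskip\noindent
(A) {\it A solution can be continued to the left as long as $J$ is bounded
below. If $J>0$ and $u\ne0$ on a left half-line, then $J\to Q$ and $\ell\to0$ as
$y\to-\infty$, so that $\ell<0$ on this half-line.}

\medskip
Indeed, $|u|\le nu+1=J'+1$. A lower bound on $J$ therefore makes $u$ integrable
on finite intervals, and Eq.~(\ref{W}), read as a linear equation for $W$,
admits no blow-up.

In the second statement, $u$ is integrable on the whole half-line. For $u>0$
this follows from $u\le J'$. For $u<0$, both $J$ and $F$ grow to the left. Here
$F$ is bounded, since otherwise $u''\to\infty$ with $u$ bounded, and hence
$\int Jw\,dy<\infty$. In both cases Eq.~(\ref{W}) is an integrable perturbation
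of the harmonic oscillator, so $W$ and $W'$ are bounded. Then $u'$ and $u''$ are
bounded, and $u,u'\to0$. By Eq.~(\ref{first}), $F$ has a limit, which is zero by
Eq.~(\ref{second}). Equations (\ref{con}) and (\ref{ell}) give $\ell\to0$ and
$J\to Q$.

\section{Reversals of the Flux}

A maximal interval with $u>0$ will be called a {\it hump}, and one with $u<0$ a
{\it valley}. The flux increases on humps and decreases on valleys. It can thus
serve as the independent variable on each of them, with
\begin{equation}
d\ell/dJ=-2Ju/n.\label{lJ}
\end{equation}
A connected component of the set $J\le0$, possibly a single point, will be
called a {\it dip}. In a dip $\ell$ grows, and the aim is to show that this
growth is outweighed by the decrease nearby. For humps this holds at all values
of the parameters.

\medskip\noindent
(B) {\it Let $(y_2,y_3)$ be a finite hump with $J(y_2)=-j<0$. Let $J$ vanish
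inside it, and let $u'>0$ from $y_2$ up to and including that point. Then
$\ell(y_3)<\ell(y_2)$.}

\medskip
To see this, regard $u$, $s$ and $\ell$ as functions of $J$. For small $J>0$
one has $u(J)>u(-J)$. As long as this is so, Eq.~(\ref{lJ}) gives
$\ell(J)<\ell(-J)$. At a first $J<j$ with $u(J)=u(-J)$, comparison of the slopes
would give $s(J)\ge s(-J)$. Then $\ell(J)\ge\ell(-J)$ by Eq.~(\ref{ell}), a
contradiction. Hence the hump extends to $J=j$, where $\ell<\ell(y_2)$, and
afterwards $\ell$ only decreases.

For valleys, two ranges of $Q$ must be distinguished. Let first $Q^4\ge8/27$. A
dip will be called {\it regular} if it is compact, $u'>0$ on all of it, and
$|J|\le Qa^3$ on its part where $u\le0$. (The cubic bound is suggested by the
hole solution \cite{NB}, on which $|J|=Qa^3$.) A regular dip contains exactly
one zero $y_2$ of $u$, and $|J|$ is largest there. Put $p=s(y_2)$.

\medskip\noindent
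(C) {\it On the part $u\le0$ of a regular dip,}
\begin{equation}
|J|\le Qa^3/\sqrt2,\qquad
s^2\ge p^2+\tfrac14Q^2w(2+w)+\tfrac12\nu w^2.\label{reg}
\end{equation}

\medskip
Let $\theta\le1$ be the maximum of $|J|/(Qa^3)$ on this part. Integrating the
equation for $a''$ up to $a=1$, one finds
\[
s^2-p^2-\tfrac12\nu w^2\ge Q^2\left[(1-\theta^2)w+\tfrac12\theta^2w^2\right]
\ge Q^2\left(1-\tfrac12\theta^2\right)w^2 .
\]
Therefore $|J|=\int a^2w\,da/s\le a^3/(3Q\sqrt{1-\theta^2/2})$. This means
$\theta^2(1-\theta^2/2)\le1/(9Q^4)\le3/8$, so $\theta^2\le1/2$, and both bounds
follow.

Since (C) strictly improves the bound in the definition, a small change of the
solution turns a regular dip into a regular dip, or removes it.

\medskip\noindent
(D) {\it Let a valley end at $y_2$, with $J(y_2)=-j<0$. Let $J$ vanish inside
it, and let $u'>0$ and Eq.~(\ref{reg}) hold on the closed interval from that
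point to $y_2$. Then the valley has a finite left end $y_1$, and
$\ell(y_1)>\ell(y_2)$. Moreover, $\ell>\ell(y_2)$ at all points of the valley
where $J>Q/\sqrt2$.}

\medskip
Label by $+$ and $-$ the branches to the right and to the left of the zero of
$J$, and write $j_\pm=|J|$ on them. At equal small values of $|J|$ one has
$a_-<a_+$. While this persists, Eq.~(\ref{lJ}) gives $\ell_->\ell_+$.

Suppose that it persists for all $|J|<j$. Since $j<Q$, statement (A) shows that
the left branch reaches $J=j$. At that point and to the left of it,
$\ell>\ell(y_2)>0$, and the valley is finite by (A). This proves (D) in this
case.

Otherwise there is a first $|J|<j$ at which $a_-=a_+=a_1$. By Eq.~(\ref{ell}),
the difference $D=s_-^2-s_+^2$ has a positive value $D_1$ there, and $a$ grows
with $|J|$ on both branches. From here on, compare the branches at equal
$a\ge a_1$. Put $\Sigma=j_+-j_-$, so that $\Sigma(a_1)=0$. As long as $D>0$,
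\[
0\le\frac{d\Sigma}{da}=nw\left(\frac1{s_+}-\frac1{s_-}\right)
\le\frac{nwD}{2s_+^3},\qquad
0\le-\frac{dD}{da}=\frac{2\Sigma(j_++j_-)}{a^3}\le2\sqrt2\,Q\Sigma .
\]
Two integrations give $D/D_1\ge1-\sqrt2\,Q\int_{a_1}^1(1-a)nw\,s_+^{-3}da$. By
Eq.~(\ref{reg}),
\[
\frac{1-a}{s_+^2}\le\frac{4}{Q^2(1+a)(3-a^2)}\le\frac{4}{3Q^2},\qquad
\int_{a_1}^1\frac{nw}{s_+}\,da\le\frac{\sqrt2}{Q}\int_0^1a^2\sqrt{1-a^2}\,da
=\frac{\sqrt2\,\pi}{16Q}.
\]
Thus $D/D_1\ge1-\pi/(6Q^2)>0$, because $\pi^2/36<8/27$. Both branches reach
$a=1$, where $\ell(y_1)-\ell(y_2)=D>0$. In this case $J\le j\le Q/\sqrt2$ in the
whole valley, which completes the proof.

It is also necessary to know how a regular dip can degenerate.

\medskip\noindent
(E) {\it Let $W$ be a limit of solutions $W_i$, and let $I=(y_-,y_+)$, with
$y_+$ finite, be a maximal interval on which its flux is negative. Let each
compact part of $I$ lie in a regular dip of $W_i$ for large $i$. Then $u'>0$ on
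$I$, Eq.~(\ref{reg}) holds where $u\le0$, and $y_-$ is finite, with $u(y_-)<0$.
Either $u'(y_-)>0$ or $W(y_-)=0$.}

\medskip
The inequalities $u'\ge0$, $|J|\le Q/\sqrt2$ and (\ref{reg}) pass to the limit.
At a zero of $u'$ inside $I$ one would have $u''=0$ and $u'''\ge0$. For $u<0$
such a zero contradicts Eq.~(\ref{reg}). For $u=0$ it contradicts
$a''\le-Q^2/2$, and for $u>0$ it contradicts $u'''=4Ju<0$.

If $y_-=-\infty$, then $u$ and $J$ have limits, and $J'=nu$ forces $u\to-1$ or
$u\to0$. The former is excluded by Eq.~(\ref{reg}), and the latter by
$\lim a''\le-Q^2/2$. Finally, $J$ decreases just to the right of $y_-$, so
$u(y_-)<0$. By Eq.~(\ref{reg}), $u'=2as$ can vanish at $y_-$ only if $a$ does.

In the remaining range, $Q^4<8/27$, no dip will be called regular. It then
suffices to examine a dip at the moment of its birth.

\medskip\noindent
(F) {\it Let $Q^4<8/27$ and $u(y_2)=J(y_2)=0<u'(y_2)$. Then $y_2$ is the right
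end of a finite valley $(y_1,y_2)$. The flux has a nearest zero to the left of
$y_1$, and $u'<0$ on the closed interval from this zero to $y_1$.}

\medskip
In the valley $J>0$ and $\ell>0$, so it is finite by (A). Also
$\ell\le P$ in it, where $P=\ell(y_1)=s^2(y_1)$. To the left of $y_1$, as long as
$u'<0$, the flux falls at a growing rate. Hence (F) can fail only if there is a
point $y_0<y_1$ with $u'(y_0)=0$, $J(y_0)\ge0$, and $u'<0$ on $(y_0,y_1]$. It
will be shown that such a hump supplies too small a value of $P$ for the valley
to be crossed.

{\it The hump.} Let $u_0=u(y_0)$. By Eq.~(\ref{second}),
\[
s^2=\int_u^{u_0}(Q^2-\nu u-v^2)\,du\le Q^2(u_0-u).
\]
Jensen's inequality for the convex function $u\sqrt{1+u}$ then gives
\[
J\ge\int_u^{u_0}\frac{au}{2s}\,du\ge
\frac{\bar u}{Q}\sqrt{(u_0-u)(1+\bar u)},\qquad \bar u=\frac{2u_0+u}{3}.
\]
On $(0,u_0)$ the weight $(u_0-u)\bar u^2$ has the integral $11u_0^4/36$ and the
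mean $21u_0/55<2u_0/5$. The function $(1+\bar u)/(1+u)^2$ is convex and
decreasing in $u$. Using Jensen's inequality again, one obtains
\[
\int_0^{u_0}v^2du\ge\frac{11u_0^4}{36Q^2}\,f(u_0),\qquad
f(u_0)=\frac{1+4u_0/5}{(1+2u_0/5)^2}.
\]
Here $f$ decreases, $u_0^3f$ increases, and $f(3/2)=55/64>9/11$. So $P>0$
requires $u_0<3/2$, and then
\[
P\le Q^2u_0-\tfrac12\nu u_0^2-u_0^4/(4Q^2).
\]
Put $\rho=P/Q^2$ and $\lambda=Q^{4/3}<2/3$. The last inequality implies
$\rho+\nu u_0^2/(2Q^2)\le b$, where $b=\min(u_0,3\lambda/4)$. In terms of
$\zeta=\rho/b\in(0,1]$,
\begin{equation}
\rho\le\tfrac34\lambda\zeta,\qquad
\frac{\rho\nu}{2Q^2}\le\frac{\rho(b-\rho)}{b^2}=\zeta(1-\zeta).\label{hump}
\end{equation}

{\it The depth of the valley.} Moving left from $y_2$, let $m<1$ be the value of
$w$ at the first zero of $w'$. On this branch
\[
J=\int_0^w\frac{aw}{2s}\,dw,\qquad s^2\ge Q^2w-R(w),\qquad
R(w)=\int_0^wv^2dw .
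\]
Let $\psi=w^3/(1-w)$. For small $w$ one has $R=O(w^5)$, and hence
$R\le w\psi/(12Q^2)$. Assume this bound up to some $w$ with $\psi(w)\le12Q^4$.
Then $s^2(zw)\ge Q^2zw(1-z^3)$ for $0<z<1$, so that
\[
J(w)\le\frac{w^{3/2}}{2Q}\int_0^1\sqrt{1-zw}\,\sqrt{\frac{z}{1-z^3}}\,dz .
\]
The weight $\sqrt{z/(1-z^3)}$ has the integral $\pi/3$ and the mean
$\Gamma(5/6)/[\sqrt\pi\,\Gamma(4/3)]>0.7$. By concavity of the square root, and
since $1-0.7w\le0.3(4-3w)$,
\[
v^2\le\frac{\pi^2w^3(1-0.7w)}{36Q^2(1-w)^2}
\le\frac{\pi^2}{120Q^2}\,\frac{d(w\psi)}{dw}.
\]
As $\pi^2<10$, integration strictly improves the assumed bound on $R$. By
continuity, that bound and $s>0$ hold as long as $\psi\le12Q^4$. Consequently,
\begin{equation}
m^3>12Q^4(1-m),\qquad m>5\lambda/4 .\label{depth}
\end{equation}
The second inequality follows from the first, since $m\le5\lambda/4<5/6$ would
give $m^3/(1-m)\le6(5/4)^3Q^4<12Q^4$.

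{\it The loss of $\ell$ in the valley.} Define
$T=\ell-mF-\Omega m^2/4-\nu m^3/2$. It vanishes at the bottom $w=m$, and
$dT=(1-m/w)\,d\ell$. Equation (\ref{con}) can be written as
\begin{equation}
\tfrac14w'^2=\left(1-\frac wm\right)\ell+\frac wm\,T
+w(m-w)\left[Q^2+\frac\nu2(m+w-1)\right].\label{T}
\end{equation}
The bottom is a strict maximum of $w$. Otherwise $u''=0$ and $u'''=4Ju<0$
there, which would make $u'$ negative just to its right. To the left of the
bottom, $T<0$ as long as $w\le m$, so by Eq.~(\ref{T}) $w$ never returns to $m$.
To the right of it, monotonicity of $w$ gives $T\le(m/w-1)(P-\ell)$. On both
sides, therefore,
\[
\tfrac14w'^2\le m(m-w)S^2,\qquad S^2=P/m^2+Q^2+\nu/2 .
\]
Write $w=m(1-\xi^2)$, with $\xi$ going from $-1$ to $1$ across the valley. Then
$|\xi'|\le S$. By Eq.~(\ref{first}),
\[
P\ge2\int Jw^2dy=2\iint_{y_1<y<\tilde y<y_2}w^2(y)\,(nw)(\tilde y)\,
dy\,d\tilde y .
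\]
Keep only those points at which $\xi$ takes a value for the first time. On them
$dy\ge d\xi/S$. Since $w$ is even in $\xi$, this yields
\begin{equation}
PS^2\ge\int_{-1}^1w^2d\xi\int_{-1}^1nw\,d\xi
=\frac{64}{45}\,m^3\left(1-\frac{4m}5\right).\label{loss}
\end{equation}

For $m\ge5/6$, Eq.~(\ref{loss}) and $Q^4<8/27$ give $PS^2/Q^4\ge25/27$. For
$m\le5/6$, Eqs.~(\ref{loss}) and (\ref{depth}) give $PS^2/Q^4\ge128/135$. On the
other hand, by Eqs.~(\ref{hump}) and (\ref{depth}),
\[
\frac{PS^2}{Q^4}=\frac{\rho^2}{m^2}+\rho+\frac{\rho\nu}{2Q^2}
\le\tfrac38\zeta^2+\tfrac12\zeta+\zeta(1-\zeta)\le\tfrac78 .
\]
This contradiction proves (F).

\section{The Grain Boundaries}

Modulo a constant phase, Eq.~(\ref{W}) is a three-dimensional flow, in which the
wave $e^{-iQy}$ is the fixed point $u=u'=0$, $J=Q$. Its eigenvalues obey
$\kappa^3+\Omega\kappa-4Q=0$. Exactly one root, $\kappa_+$, is positive. The
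other two have the sum $-\kappa_+$ and the product $4Q/\kappa_+$, so their real
parts are negative. The stable manifold is thus two-dimensional. Its tangent
plane is $u'+\kappa_+u+(4Q/\kappa_+)(J-Q)=0$, so locally it is an analytic graph
over $(u,u')$. If one of its trajectories reaches $W'=0$ or $W=0$, reflection
about that point gives a sink.

On this manifold, choose a small analytic loop around the fixed point,
transverse to the flow. Parametrize it $2\pi$-periodically by
$\sigma\in\mathbb R$, and place it at $y=0$. For $y\ge0$ one has $J>0$ and
$\ell=2\int_y^\infty Ju^2dy>0$. Follow each trajectory to the left. If it has an
irregular dip, it will be said to {\it stop} at the right end $y_*(\sigma)$ of
the rightmost such dip. If it does not stop, then $J\ge-Q/\sqrt2$, and by (A) it
exists for all $y$.

Up to the stop, $\ell$ grows from each zero of $u$ to the next one on its left.
This follows from Eq.~(\ref{first}) if $J\ge0$ between them, and from (B) or (D)
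otherwise. At these zeros $s^2=\ell>0$, so they are all simple. By (A) and (D),
a trajectory that does not stop has infinitely many of them at $y<0$.

The angle $\vartheta(\sigma,y)=\arg(u+iu')$ can therefore be defined
continuously up to and including the stop. Orient the loop so that
\begin{equation}
\vartheta(\sigma+2\pi,y)=\vartheta(\sigma,y)-2\pi .\label{mono}
\end{equation}
At the zeros of $u$ one has $\partial_y\vartheta=-1$. Thus, as $y$ decreases,
the levels $\pi/2$ mod $\pi$ are crossed only upward. On a trajectory that does
not stop, $\vartheta\to+\infty$.

Consider now how the stop depends on $\sigma$. Since $J>0$ just to the right of
$y_*$, either $u(y_*)>0$, or $u(y_*)=0<u'(y_*)$. Two cases are exceptional:
\begin{itemize}
\item[(i)] $u(y_*)=0$. This requires $Q^4<8/27$, since otherwise such a
one-point dip is regular.
\item[(ii)] $Q^4\ge8/27$, and the dip is $[y_-,y_*]$, with $W(y_-)=0$ and $u'>0$
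on $(y_-,y_*]$. The solution is then an odd sink.
\end{itemize}

In all other cases the nearby trajectories stop too, and $y_*$ is analytic in
$\sigma$. Indeed, $y_*$ is a simple zero of $J$, and the regular dips to its
right remain regular or disappear. It only remains to exclude, for
$Q^4\ge8/27$, that the dip ending at $y_*$ is a limit of regular dips. By (E),
such a limit is itself regular, or is of type (ii), or has $u'(y_*)=0$. In the
last case $W$ is even about $y_*$. Then $J=0$ and $u'\le0$ at the point
$2y_*-y_->y_*$, contrary to the choice of $y_*$.

In the exceptional cases, the next zero $y_{**}$ of $J$ to the left of the dip
has $u>0$ and $u'<0$, and on $[y_{**},y_*]$ the trajectory avoids the half-axis
$u\ge0$, $u'=0$. In case (i) this is (F), and in case (ii) it follows from the
odd symmetry. Each nearby trajectory then stops near $y_*$ or near $y_{**}$. In
particular, the set of stopping $\sigma$ is always open.

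Suppose that at least one of the following is true:
\begin{itemize}
\item[(H1)] no trajectory stops with $u'(y_*)=0$;
\item[(H2)] $Q^4\ge8/27$, and case (ii) never occurs.
\end{itemize}
Define the integer $N(\sigma)=\lfloor\vartheta(\sigma,y_*)/2\pi\rfloor$ under
(H1), and $N(\sigma)=\lfloor\vartheta(\sigma,y_*)/2\pi+1/2\rfloor$ under (H2).
By the above, $N$ is locally constant on the set of stopping $\sigma$. A
component of this set cannot have a finite endpoint: the trajectory at the
endpoint would not stop, and continuous dependence would force $N\to\infty$. Nor
can the set be all of $\mathbb R$, because $N(\sigma+2\pi)=N(\sigma)-1$. Hence
{\it no trajectory stops}.

This possibility will be ruled out with the help of the form
\begin{equation}
\Lambda=\ell\,dJ-\tfrac12uu'\,du .\label{Lam}
\end{equation}
The idea that conservation of flux forces invariant manifolds to intersect, and
that the flux is measured by an action, comes from conservative dynamics
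\cite{MMP,BV}. Contraction of $d\Lambda$ with the vector field gives
\[
-2Ju^2dJ-nu\,d\ell+\tfrac12u\,(u'du'-u''du).
\]
This vanishes, because differentiation of Eq.~(\ref{con}), with
$F=\ell+J^2-Q^2$, yields $\frac12(u'du'-u''du)=n\,d\ell+2uJ\,dJ$. So the flow
preserves $\oint\Lambda$, and $d\Lambda$ vanishes on the stable manifold. Any
loop in this manifold is carried by the flow into a small disk of it. Therefore
$\oint\Lambda=0$ for every such loop.

If no trajectory stops, then for all large $\sigma$ there is a unique $y<0$ with
$\vartheta(\sigma,y)=-\pi/2$, i.e., $u=0$ and $u'<0$. The values of $(\ell,J)$
there determine the state, and they trace a smooth curve $Z(\sigma)$ without
self-intersections. By Eq.~(\ref{mono}), a trajectory goes from $Z(\sigma+2\pi)$
to $Z(\sigma)$ through one valley and one hump. Call this piece a {\it cycle}.
Let $\Delta(\sigma)>0$ be the loss of $\ell$ along it, and ${\cal A}(\sigma)$
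the integral of $\Lambda$ along it. Then
\begin{equation}
\int_\sigma^{\sigma+2\pi}\ell\,dJ=-{\cal A}(\sigma),\label{flux}
\end{equation}
where the integral is taken along $Z$. Since $\Delta>0$, $\ell$ attains a
positive minimum $\ell_0$ on $Z$, at some $\sigma_0$. Only $\sigma\ge\sigma_0$
will be considered.

{\it The cycles are uniformly bounded.} At any critical point of $u$ in a hump
one has $J>0$, and hence $\ell\ge\ell_0$. Equation (\ref{ell}) then gives
$u<2Q^2/\nu$, $J^2<nQ^2$ and $\ell\le Q^4/(2\nu)$ at that point. After the last
critical point, $s^2\le Q^2\max u$, while $a''\ge Q^2$ once
$J\ge\sqrt2\,Q\max n$. The latter stage has a bounded length, so $J$ is bounded
at the end of every hump. It is therefore bounded on all cycles, and so is $F$
at the zeros of $u$. On a hump $|dF|\le|d(J^2)|$, and on a valley $F$ is largest
at an endpoint. Thus $W$ and $W'$ are bounded.

{\it The lengths of the cycles are bounded too.} The integral
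$\int n|u|\,dy$ over a cycle is bounded. Arbitrarily long cycles would therefore
come arbitrarily close to a solution with $nu\equiv0$. Such a solution is
$W\equiv0$ or a plane wave, with $\ell=0$ and $J=\pm Q$. The wave $J=-Q$ is
excluded by (C). The wave $J=Q$ is excluded because, by (D) and
Eq.~(\ref{first}), $\ell\ge\ell_0$ wherever $J>Q/\sqrt2$. The zero solution has
$F=-2Q^2-\nu/2$. But $F>-Q^2$ in a valley with $J\ge0$, and in any other valley
$F$ is smallest at the zero of $J$, where Eq.~(\ref{reg}) gives $F\ge-3Q^2/2$.

It follows that ${\cal A}$ is bounded, and that any sequence of cycles has a
convergent subsequence. Consider a limit with $\Delta=0$. By Eq.~(\ref{first}),
it has an interval $(y_-,y_+)$ with $J<0$, to which (E) applies. By (D), $\ell$
strictly decreases across the valley unless $W(y_-)=0$, in which case it is
unchanged by symmetry. By (B), the same is true for the hump unless
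$W'(y_+)=0$. So $W(y_-)=W'(y_+)=0$, and the limit is a full period of a standing
wave.

For this wave, with $p$ the value of $s$ at $u=0$, Eqs.~(\ref{Lam}) and
(\ref{first}) give
\[
{\cal A}=\oint(\ell-2s^2)\,dJ=2\int J^2u^2dy-2\int(s^2-p^2)\,nu\,dy .
\]
In the valley, $s\ge p$ by Eq.~(\ref{reg}). In the hump, $v^2\le Q^2/2$. Also
$\nu u\le Q^2$ there, since $v=0$ and $a''\le0$ at the top. Hence
$s^2\le p^2-u(Q^2-\nu u)/2\le p^2$ in the hump, and ${\cal A}>0$. By compactness,
there are $\eta>0$ and ${\cal A}_0>0$ such that $\Delta<\eta$ implies
${\cal A}\ge{\cal A}_0$. (For $Q^4<8/27$ there are no limits with $\Delta=0$,
and this holds trivially.)

A trajectory has at most $Q^4/(2\nu\eta)$ cycles with $\Delta\ge\eta$. Summing
Eq.~(\ref{flux}), one concludes that
\begin{equation}
\int_{\sigma_0}^{\sigma}\ell\,dJ\to-\infty\quad\text{as}\quad
\sigma\to\infty .\label{div}
\end{equation}
However, since $\Delta>0$, there are arbitrarily large $\sigma$ at which $\ell$
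takes its maximum over $[\sigma_0,\sigma]$. The corresponding arc of $Z$ lies in
a fixed rectangle of the $(\ell,J)$ plane, and $\ell$ is smallest and largest at
its two ends. Extend both ends outward at constant $J$, and join them along the
boundary of a larger fixed rectangle. This produces a Jordan curve, for which
$|\oint\ell\,dJ|$ is the enclosed area. Both the area and the contribution of
the added segments are bounded, contrary to Eq.~(\ref{div}).

Thus (H1) and (H2) are both false. A stop with $u'(y_*)=0$ has $u(y_*)>0$ and
$W'(y_*)=0$. Moreover, $W$ cannot vanish to the right of a stop, since a zero of
$W$ belongs to an irregular dip. This proves the main result:

\medskip\noindent
{\it For all $\nu>0$ and $Q>0$, Eq.~(\ref{W}) has an even sink without zeros,
with $|W(0)|>1$. If $Q^4<8/27$, it can be chosen with $J>0$ at all $y>0$. If
$Q^4\ge8/27$, there is also an odd sink, whose only zero is $y=0$.}

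\medskip
In terms of Eq.~(\ref{V}) with $\epsilon=0$ and $\alpha\gamma>0$, there is an
exact GB for any $q_1$ and $q_2$ with $\gamma(q_2-q_1)>0$. Its velocity is
$c=\gamma(q_1+q_2)$, the value found in \cite{M} for weak shocks. If
\[
\gamma^2(q_2-q_1)^4\ge\tfrac{128}{27}\,(1-k^2)^2,
\]
the same two waves are also joined by a dark GB. Its amplitude vanishes on a
line, across which the phase jumps by $\pi$, so it has no counterpart in a
phase equation. This threshold is sufficient and is not claimed to be sharp.

The result applies as well to GB's parallel to the wave crests. For
$y$-independent solutions, Eq.~(\ref{NWS}) is, at any $\epsilon$, the cubic GL
equation $U_t=U+(1+i\beta)U_{xx}-(1+i\alpha)|U|^2U$. Let $\beta>\alpha$; the
opposite case is conjugate to this one. For $0<k<1$, the substitution
\[
U=\sqrt{\mu}\,e^{-i(\alpha\mu+\beta k^2)t}\,W(kx/Q),\qquad
Q^2=\frac{k^2(1+\beta^2)}{\mu(\beta-\alpha)},\qquad
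\nu=\frac{1+\alpha\beta}{\beta-\alpha},
\]
leads to Eq.~(\ref{W}). Hence {\it whenever $1+\alpha\beta>0$ and
$\alpha\ne\beta$, the cubic GL equation has a standing sink between the wave
numbers $\pm k$ for every $0<k<1$.}

It remains to restore $\epsilon$ in Eq.~(\ref{V}). {\it For $\alpha\gamma>0$ and
any fixed $k$ and $q$ with $|k|<1$ and $\gamma q>0$, an even GB with
$q_2=-q_1=q$ exists at all sufficiently small $\epsilon>0$.}

To prove this, note first that $g(\sigma)=u'(y_*(\sigma))$ is analytic near each
of its zeros. It cannot vanish on an interval. On a maximal such interval
$\vartheta(\sigma,y_*)$ would be constant, so a finite endpoint could be neither
non-stopping nor exceptional. By analyticity the interval would then be
$\mathbb R$, contrary to Eq.~(\ref{mono}). So the zeros of $g$ are isolated. If
$g$ changed its sign at none of them, the integer $N$ defined under (H1) would
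extend across them as a locally constant function, which was shown to be
impossible. Hence $g$ has a zero with a change of sign.

Now put $V=e^{-i\omega t}\Phi(y)$ and $\delta=\sqrt\epsilon$, where
$\omega=\alpha[1-(k+\delta q^2)^2]+\gamma q^2$ is the exact frequency of the two
waves. With $\Phi_2=\Phi''$, Eq.~(\ref{V}) becomes
\[
\delta\Phi_2'=\Phi_3,\qquad
\delta\Phi_3'=(i\gamma+2k\delta)\Phi_2+(\mu+i\omega)\Phi
-(1+i\alpha)|\Phi|^2\Phi .
\]
The fast eigenvalues $\pm\sqrt{i\gamma}$ lie off the imaginary axis. By
Fenichel's theorem \cite{Fen}, over any compact set of $(\Phi,\Phi')$ there is
then a locally invariant slow manifold. It contains all solutions that stay near
it for all $y$, in particular the plane waves, and the flow on it tends in $C^1$
to the flow at $\delta=0$. With a symmetric cutoff in its construction, it
inherits the phase and reflection symmetries.

The hyperbolic fixed point, its local stable manifold, and the simple zero $y_*$
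of $J$ all vary continuously with $\delta$. The change of sign of $g$ therefore
survives. Some trajectory of the stable manifold again reaches $\Phi'=0$, and
its reflection is the required GB.

Several questions remain open. One is the persistence at $\epsilon>0$ of the
moving GB's, for which the Galilean transformation in Eq.~(\ref{ans}) is no
longer available. Another is the stability of the strong GB's, especially the
dark ones, which requires at least that both plane waves be stable. Finally,
Eq.~(\ref{V}) with $\epsilon=0$ also describes optical fibers with gain and
nonlinear loss \cite{M} and is a limiting model of polariton condensates
\cite{KBM}. The result applies to colliding continuous waves in both settings.

\end{document}
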